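# Circular Law for Large Dimensional Random Matrices with Dependent Row Entries and its Applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the eigenvalues of large non-Hermitian random matrices with independent rows, where the entries within a row may depend on each other in an arbitrary nonlinear way. We prove that the circular law holds as soon as the quadratic forms of each row concentrate at a logarithmic rate. No density, symmetry or anti-concentration in a fixed direction is required, and the least singular value may be almost exponentially small throughout the unit disc. More generally, we prove a Gaussian comparison theorem with an explicit error bound, which allows a deterministic shift and different covariance matrices for different rows. As applications, we show that four-wise independence within rows implies the circular law while three-wise independence does not, and we find the limiting spectrum of Kendall's rank cross-correlation matrices without moment conditions.

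*MSC:* Primary 60B20; secondary 15B52, 62H20.

*Keywords:* circular law, dependent entries, quadratic forms, Hoeffding decomposition, Kendall's rank correlation.

## 1. Introduction

A basic problem of *random matrix theory* is to find the limit of the *empirical spectral distribution (ESD)* of a large matrix, and to decide which features of the entries this limit depends on. For non-Hermitian matrices the central result is the *circular law*. If the $n\times n$ matrix $\mathbf X$ has i.i.d. entries with mean zero and variance one, then the ESD of $n^{-1/2}\mathbf X$ converges to the uniform distribution on the unit disc. This was established in increasing generality by Ginibre (1965), Girko (1984), Bai (1997), Götze and Tikhomirov (2010), Pan and Zhou (2010) and Tao and Vu (2010). Sparse i.i.d. entries were treated by Rudelson and Tikhomirov (2019) and Sah, Sahasrabudhe and Sawhney (2025).

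For Hermitian Gram matrices, independence within a row is known to be inessential. Bai and Zhou (2008) derived the Marchenko–Pastur law from the concentration of quadratic forms alone; see also Pajor and Pastur (2009) and Yaskov (2016). Li, Wang and Li (2021) obtained a central limit theorem for Kendall's rank correlation matrices, whose underlying rows are nonlinearly dependent. Under stronger concentration, local laws and the Tracy–Widom law have recently been proved by Fan et al. (2026), Ma and Misiakiewicz (2026) and Chen and Lyu (2026).

The non-Hermitian counterpart of the Bai–Zhou theorem has, to our knowledge, remained open. The extension of the circular law to dependent entries is among the open problems in the survey of Bordenave and Chafaï (2012), and progress has been made model by model. Known cases include Markov matrices (Bordenave, Caputo and Chafaï, 2012), log-concave rows (Adamczak, 2011, 2013), discrete rows with a given sum (Nguyen and Vu, 2013), exchangeable entries (Adamczak, Chafaï and Wolff, 2016), regular digraphs (Cook, 2019) and correlated entries under a smoothness condition (Alt and Krüger, 2021). Each proof needs a lower bound on the least singular value of $n^{-1/2}\mathbf X-z$, obtained from a density or from special combinatorial structure. Under concentration of quadratic forms alone, bounds of the usual polynomial size are false (Remark 2.2).

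In this paper, we prove the circular law for independent rows whose quadratic forms concentrate with relative error $o(\log^{-3}n)$. Like Li, Wang and Li (2021), we take the rows one at a time, and let the dependence inside a row enter only through quadratic forms, which the Hoeffding decomposition makes accessible in our Kendall application. We apply this approach to the formula that expresses a determinant through the distance from each row to the span of the preceding ones, a device used by Girko and by Tao and Vu (2010). Each squared distance is a quadratic form in the projection onto the kernel of the preceding rows. For all but the last $o(n)$ rows this kernel is large and the form concentrates. For the last rows the kernel is small, and the hypothesis says nothing about it.

The new step is to vary $z$. The kernel depends holomorphically on $z$, and a row that nearly annihilates it on a whole disc is nearly determined on the span of all these kernels. We prove a deterministic inequality (Lemma 4.2) showing that this span must be large if the near-annihilation is strong or is possible for many rows. Concentration of quadratic forms then applies again. The inequality is in the spirit of the defect relations of value distribution theory, and it uses the matrix Fejér–Riesz factorization. Sah, Sahasrabudhe and Sawhney (2025) also avoid a separate least singular value estimate by a row-by-row argument, but they work at a fixed $z$ and use anti-concentration for i.i.d. entries.

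As applications, we obtain the circular law for four-wise independent row entries, for tensor product rows and for rows satisfying a Poincaré inequality. We also determine the limiting ESD of the matrix of Kendall's correlations between two groups of variables.

Matrices are written in bold capitals and vectors in bold lowercase. Rows of matrices are row vectors, and $\mathbf e_i$ is the $i$-th coordinate row vector. We write $\|\cdot\|$ for the Euclidean or spectral norm and $\|\cdot\|_F$ for the Frobenius norm. The average of a function $h$ over a planar set $D$, with respect to area, is $\langle h\rangle_D$.

Section 2 introduces the concentration condition and states the main theorem. Section 3 contains the applications. The main theorem is proved in Section 4, with auxiliary lemmas collected in Section 5.

## 2. Circular law for matrices with independent rows

### 2.1. Preliminary results on the limiting spectrum

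The ESD of an $n\times n$ matrix $\mathbf M$ with eigenvalues $\lambda_1,\dots,\lambda_n$ is $\mu_{\mathbf M}=n^{-1}\sum_j\delta_{\lambda_j}$. For every compactly supported $C^2$ function $f$ on $\mathbb C$,
$$
\int f\,d\mu_{\mathbf M}=\frac1{2\pi n}\int\Delta f(z)\log|\det(\mathbf M-z)|\,d^2z. \tag{2.1}
$$
If $\mathbf G$ has i.i.d. standard complex Gaussian entries, then $\mu_{\mathbf G/\sqrt n}$ converges weakly in probability to the uniform distribution $\mu_{\rm circ}$ on the unit disc; see Bordenave and Chafaï (2012).

### 2.2. Quadratic forms and Hoeffding decomposition

**Definition 1.** Let $\boldsymbol\Sigma$ be positive semidefinite. A random row vector $\mathbf x\in\mathbb C^n$ is *$(\boldsymbol\Sigma,\varepsilon)$-concentrated* if, for every deterministic Hermitian matrix $\mathbf B$,
$$
\mathbb E\,\big|\mathbf x\mathbf B\mathbf x^*-\operatorname{Tr}(\mathbf B\boldsymbol\Sigma)\big|\le\varepsilon n\|\mathbf B\|. \tag{2.2}
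$$

With $\varepsilon\to0$, this is the $L^1$ form of the Bai–Zhou condition. For a row of U-statistics, the Hoeffding (1948) decomposition gives $\mathbf x=\mathbf y+\mathbf r$. Here $\mathbf y$ is linear in independent variables, and $\mathbf r$ is a small remainder that is not independent of $\mathbf y$. Condition (2.2) survives such a remainder.

**Lemma 2.1.** *Let $\mathbf y$ be $(\boldsymbol\Sigma,\varepsilon)$-concentrated, with $\|\boldsymbol\Sigma\|\le\kappa$ and $\varepsilon\le1$. Let $\mathbb E\|\mathbf r\|^2\le\delta^2n$ with $\delta\le1$. Whatever the joint law of $\mathbf y$ and $\mathbf r$, the sum $\mathbf y+\mathbf r$ is $(\boldsymbol\Sigma,\varepsilon+3\sqrt{\kappa+1}\,\delta)$-concentrated.*

*Proof.* Taking $\mathbf B=\mathbf I$ gives $\mathbb E\|\mathbf y\|^2\le(\kappa+1)n$. Adding $\mathbf r$ changes the quadratic form by at most $\|\mathbf B\|(2\|\mathbf y\|\|\mathbf r\|+\|\mathbf r\|^2)$. Apply the Cauchy–Schwarz inequality. ∎

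For Hermitian matrices a small remainder can simply be discarded. For non-Hermitian matrices it cannot: the cyclic and nilpotent shifts differ in one entry and have entirely different spectra. The main theorem shows that this instability does not arise when the rows stay independent and concentrated.

### 2.3. The main theorem

Fix $\kappa\ge1$ and let $n\ge2$. We assume the following.

* **(A1)** $\mathbf A$ is a deterministic $n\times n$ matrix with $\|\mathbf A\|\le n^\kappa$.
* **(A2)** The rows $\mathbf x_1,\dots,\mathbf x_n$ of $\mathbf X$ are independent, and $\mathbf x_i$ is $(\boldsymbol\Sigma_i,\varepsilon)$-concentrated. Here $\kappa^{-1}\mathbf I\preceq\boldsymbol\Sigma_i\preceq\kappa\mathbf I$ and $\varepsilon\ge n^{-1/2}$.

Let $\mathbf X'$ have rows $\mathbf g_i\boldsymbol\Sigma_i^{1/2}$, where the $\mathbf g_i$ are independent standard complex Gaussian vectors, independent of $\mathbf X$. Put
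$$
\mathbf M=\mathbf A+n^{-1/2}\mathbf X,\qquad \mathbf M'=\mathbf A+n^{-1/2}\mathbf X'.
$$

**Theorem 2.1.** *Assume (A1) and (A2). Let $f$ be a $C^2$ function supported in a disc $\Omega\subset\{|z|\le n^\kappa\}$ of radius $s\ge n^{-1/2}$. Then*
$$
\mathbb E\left|\int f\,d\mu_{\mathbf M}-\int f\,d\mu_{\mathbf M'}\right|\le C\,s^2\|\Delta f\|_\infty\,\varepsilon^{1/3}\log n, \tag{2.3}
$$
*where $C$ depends only on $\kappa$.*

**Remark 2.1.** The rows may be real or complex, discrete or continuous, and need not be identically distributed. For $f(z)=f_0((z-z_0)/s)$, the right side of (2.3) does not depend on $s$. The theorem therefore also compares the spectra on small discs, of radius $s\gg\varepsilon^{1/6}\log^{1/2}n$.

**Corollary 2.1.** *Suppose that the rows of $\mathbf X$ are independent and $(\mathbf I,\varepsilon_n)$-concentrated, with $\varepsilon_n\log^3n\to0$. Then $\mu_{\mathbf X/\sqrt n}$ converges weakly in probability to $\mu_{\rm circ}$.*

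*Proof.* Apply Theorem 2.1 with $\mathbf A=\mathbf 0$ and $\varepsilon=\max(\varepsilon_n,n^{-1/2})$. Vague convergence to a probability measure implies weak convergence. ∎

**Remark 2.2.** Let $\mathbf f_1,\dots,\mathbf f_m$ be columns of the unitary Fourier matrix, with $m=\lfloor n/\log^7n\rfloor$, and put
$$
\mathbf X=\mathbf G\Big(\mathbf I-\sum_{j=1}^m\mathbf f_j\mathbf f_j^*\Big)+\sqrt n\sum_{j=2}^m\mathbf f_{j-1}\mathbf f_j^* .
$$
The rows are independent and differ from those of $\mathbf G$ by at most $2m$ in expected squared norm. By Lemma 2.1, Corollary 2.1 applies. However,
$$
(n^{-1/2}\mathbf X-z)\sum_{j=1}^mz^{j-1}\mathbf f_j=-z^m\mathbf f_m .
$$
Thus the least singular value is surely at most $|z|^m$, at every point of the unit disc.

**Remark 2.3.** We do not know whether $\varepsilon_n\to0$ alone suffices in Corollary 2.1. Because of the factor $\log^3n$, the corollary does not contain the sharpest results for i.i.d. entries cited in Section 1.

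## 3. Applications

### 3.1. Rows with limited independence

Call a random vector *standard four-wise independent* if any four of its entries are independent, and the entries have mean zero, variance one and fourth absolute moments bounded by a fixed constant.

**Theorem 3.1.** *Suppose that the rows of $\mathbf X$ are independent and that one of the following holds.*

1. *Each row is standard four-wise independent.*
2. *$n=m^d$ with $d^4\log^3m=o(\sqrt m)$, and each row is a Kronecker product of $d$ independent standard four-wise independent vectors in $\mathbb C^m$.*
3. *Each row is real, has $\mathbb E\,\mathbf x_i^*\mathbf x_i=\mathbf I$, and satisfies $\operatorname{Var}\phi(\mathbf x_i)\le c_n\mathbb E\|\nabla\phi(\mathbf x_i)\|^2$ for smooth $\phi$, where $c_n=o(n/\log^6n)$.*

*Then $\mu_{\mathbf X/\sqrt n}$ converges weakly in probability to $\mu_{\rm circ}$. In case 1, (2.3) holds with $\varepsilon$ of order $n^{-1/2}$.*

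*Proof.* In case 1, the variance of a quadratic form involves at most four entries at a time. It is therefore the same as for independent entries, and Lemma 5.1 gives $\varepsilon_n=O(n^{-1/2})$.

In case 2, write a row as $\mathbf x=\mathbf y_1\otimes\dots\otimes\mathbf y_d$ and reveal the factors in order. The $j$-th martingale increment of $\mathbf x\mathbf B\mathbf x^*$ is $\mathbf y_j\mathbf B_j\mathbf y_j^*-\operatorname{Tr}\mathbf B_j$. Here $\mathbf B_j$ is Hermitian, depends only on the earlier factors, and satisfies
$$
\|\mathbf B_j\|\le\|\mathbf B\|\,m^{d-j}\prod_{l<j}\|\mathbf y_l\|^2 .
$$
By case 1, each increment has $L^1$ norm $O(m^{d-1/2}\|\mathbf B\|)$. Hence $\varepsilon_n=O(d/\sqrt m)$, and $\varepsilon_n\log^3n\to0$.

In case 3, the variance of $\mathbf x_i\mathbf B\mathbf x_i^*$ is at most $4c_nn\|\mathbf B\|^2$, so $\varepsilon_n=2\sqrt{c_n/n}$. In each case Corollary 2.1 applies. ∎

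**Remark 3.1.** A row of four-wise independent signs can be generated from $2\log_2n+O(1)$ random bits (Alon, Babai and Itai, 1986). So $O(n\log n)$ bits suffice for the circular law.

The number four cannot be lowered. For $n=2^d$, let row $i$ be $((-1)^{\sigma_i+u_i\cdot j})_{j\in\mathbb F_2^d}$, with independent uniform $\sigma_i\in\mathbb F_2$ and $u_i\in\mathbb F_2^d$. Its entries are three-wise independent. The rank of $\mathbf X$ is the number of distinct $u_i$, which is $(1-e^{-1}+o(1))n$ in probability. The ESD thus keeps an atom at zero.

### 3.2. Kendall's rank cross-correlation matrices

Consider two groups of $p$ variables, with $N$ i.i.d. observations $x_{ka}$ and $y_{la}$, where $k,l\le p$ and $a\le N$. The cross-correlation matrix $\mathbf C=(\tau_{kl})$ is the non-symmetric $p\times p$ matrix with entries
$$
\tau_{kl}=\binom N2^{-1}\sum_{a<b}\operatorname{sign}(x_{ka}-x_{kb})\operatorname{sign}(y_{la}-y_{lb}).
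$$
Let $\mu_c$ be the law of $\sqrt{cU(1-c+cU)}\,e^{2\pi\mathrm iV}$, where $U$ and $V$ are independent and uniform on $[0,1]$.

**Theorem 3.2.** *Suppose that the $2p$ variables are independent with continuous distribution functions, and that $p/N\to c\in(0,1)$. Then the ESD of $\frac32\mathbf C$ converges weakly in probability to $\mu_c$.*

*Proof.* We use the Hoeffding decomposition, as Bandeira, Lodhia and Rigollet (2017), Bao (2019) and Li, Wang and Li (2021) do for the symmetric Kendall matrix. Let $u_{ka}=\sqrt3\,(2F_k(x_{ka})-1)$, where $F_k$ is the distribution function of $x_{ka}$. Define $u'_{la}$ from $y_{la}$ in the same way. The $p\times N$ matrices $\mathbf U=(u_{ka})$ and $\mathbf U'=(u'_{la})$ have i.i.d. bounded entries with mean zero and variance one.

The kernel of $\tau_{kl}$ has mean zero, second moment one and first projection $u_{ka}u'_{la}/3$. Therefore
$$
\tfrac32\mathbf C=N^{-1}\mathbf U\mathbf U'^{\mathsf T}+\mathbf R,\qquad \mathbb E R_{kl}^2\le\tfrac94\tbinom N2^{-1}. \tag{3.1}
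$$

Condition on the second group. The rows of $\frac32\sqrt p\,\mathbf C$ are then i.i.d. Put $\boldsymbol\Sigma=pN^{-2}\mathbf U'\mathbf U'^{\mathsf T}$. With probability tending to one, two things hold:

* The spectrum of $\boldsymbol\Sigma$ lies in a fixed compact subset of $(0,\infty)$, by Lemma 5.2(a).
* Each row of $\sqrt p\,\mathbf R$ has conditional expected squared norm at most $\sqrt p$. This follows from (3.1) and Markov's inequality, since this conditional expectation is the same for all rows.

On this event, Lemma 5.1 shows that the rows of $\sqrt p\,N^{-1}\mathbf U\mathbf U'^{\mathsf T}$ are $(\boldsymbol\Sigma,O(p^{-1/2}))$-concentrated. By Lemma 2.1, those of $\frac32\sqrt p\,\mathbf C$ are $(\boldsymbol\Sigma,O(p^{-1/4}))$-concentrated.

Let $\mathbf G_1,\mathbf G_2$ be independent $p\times N$ standard complex Gaussian matrices, independent of the data. Theorem 2.1, applied conditionally, replaces $\frac32\mathbf C$ by $N^{-1}\mathbf G_1\mathbf U'^{\mathsf T}$. Now transpose and condition on $\mathbf G_1$. The same argument, without a remainder, replaces $N^{-1}\mathbf U'\mathbf G_1^{\mathsf T}$ by $N^{-1}\mathbf G_2\mathbf G_1^{\mathsf T}$. Lemma 5.2(b) completes the proof. ∎

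## 4. Proof of Theorem 2.1

We first deduce the theorem from an estimate for a single row, Lemma 4.1, and then prove that lemma. Constants $C$ depend only on $\kappa$.

### 4.1. Reduction to a single row

Green's formula gives $\|f\|_\infty\le s^2\|\Delta f\|_\infty/4$. So (2.3) is trivial unless $n$ is large and $\varepsilon^{1/3}\log n$ is small, which we now assume.

The rows of $\mathbf X'$ are $(\boldsymbol\Sigma_i,\kappa n^{-1/2})$-concentrated. Every row of $\mathbf X$ or $\mathbf X'$ has expected squared norm at most $2\kappa n$. Replace by zero each row whose norm exceeds $n^2$. This changes the matrices with probability at most $4\kappa n^{-2}$, which is negligible in (2.3). It adds at most $2\kappa^2n^{-3}$ to the concentration parameter.

After multiplying $\varepsilon$ by $2\kappa$, we may thus assume that both matrices satisfy (A2) and have rows of norm at most $n^2$. Gaussianity is not used again. Put
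$$
R=n^{\kappa+2},\qquad \ell=\log(12Rn^2).
$$
Then $\ell\le C\log n$, and we may assume $\varepsilon\ell^3\le1$. Call a row vector *admissible* if its norm is at most $R$. All rows of $\mathbf M$ and $\mathbf M'$ are admissible, and all points $z$ below satisfy $|z|\le R$.

Fix a nonempty proper subset $S$ of $\{1,\dots,n\}$, and deterministic admissible rows $\mathbf b_j$ for $j\in S$. Put $r=n-|S|$. Let $\mathbf Y(z)$ be the matrix with rows $\mathbf b_j-z\mathbf e_j$, $j\in S$, and let $\mathbf P(z)$ be the orthogonal projection onto its kernel. The minor of $\mathbf Y(z)$ on the columns $S$ is a characteristic polynomial. Hence $\mathbf P(z)$ has rank $r$ for all but finitely many $z$.

For $i\notin S$, let $\mathbf b_i$ be the $i$-th row of $\mathbf M$ and $\mathbf a_i$ that of $\mathbf A$. Define
$$
d_i(z)=\|(\mathbf b_i-z\mathbf e_i)\mathbf P(z)\|,\qquad
\bar d_i(z)^2=\|(\mathbf a_i-z\mathbf e_i)\mathbf P(z)\|^2+\frac1n\operatorname{Tr}\big(\mathbf P(z)\boldsymbol\Sigma_i\big).
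$$
Appending the row $\mathbf b_i-z\mathbf e_i$ to $\mathbf Y(z)$ multiplies the *volume* $\det(\mathbf Y\mathbf Y^*)^{1/2}$ by $d_i(z)$.

**Lemma 4.1.** *Let $t=\varepsilon n/r$. Uniformly in $S$ and in the fixed rows,*
$$
\frac1r\sum_{i\notin S}\mathbb E\big\langle|\log d_i|\big\rangle_\Omega\le C(\ell+t\ell^2). \tag{4.1}
$$
*If $t\le1$, then also*
$$
\frac1r\sum_{i\notin S}\mathbb E\big\langle|\log d_i-\log\bar d_i|\big\rangle_\Omega\le C(\ell\sqrt t+t\ell^2). \tag{4.2}
$$
*The same bounds hold, with the same $\bar d_i$, when the rows $\mathbf b_i$, $i\notin S$, are taken from $\mathbf M'$.*

*Proof of Theorem 2.1, given Lemma 4.1.* Let $m=\lceil\varepsilon^{1/3}n\rceil$, and let $\pi$ be a uniform random permutation independent of both matrices. For $0\le j\le n-m$, take rows $\pi(1),\dots,\pi(j)$ from $\mathbf M'-z$ and rows $\pi(j+1),\dots,\pi(n-m)$ from $\mathbf M-z$. Let $V_j(z)$ be the volume of these $n-m$ rows.

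We pass from $V_0$ to $|\det(\mathbf M-z)|$ by appending the remaining rows in the order $\pi$. When $r$ rows are missing, the next index is uniform among them, and the missing rows are independent of those present. So (4.1) gives
$$
\mathbb E\big\langle\big|\log|\det(\mathbf M-z)|-\log V_0\big|\big\rangle_\Omega
\le C\sum_{r=1}^m\Big(\ell+\frac{\varepsilon n\ell^2}{r}\Big)\le Cn\big(\varepsilon^{1/3}\ell+\varepsilon\ell^3\big).
$$
The same bound holds for $\mathbf M'$ and $V_{n-m}$.

Next, $V_{j-1}$ and $V_j$ share all their rows except the one with index $\pi(j)$. Condition on the shared rows and their indices. Then $\pi(j)$ is uniform among the $r=m+1$ remaining indices, and $t\le\varepsilon^{2/3}$. Applying (4.2) to both matrices yields
$$
\mathbb E\big\langle|\log V_j-\log V_{j-1}|\big\rangle_\Omega\le C\big(\varepsilon^{1/3}\ell+\varepsilon^{2/3}\ell^2\big).
$$
Summing over $j$ and using $\varepsilon^{1/3}\ell\le1$, we obtain
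$$
\mathbb E\big\langle\big|\log|\det(\mathbf M-z)|-\log|\det(\mathbf M'-z)|\big|\big\rangle_\Omega\le Cn\varepsilon^{1/3}\ell .
$$
Together with (2.1), this proves (2.3). ∎

### 4.2. Proof of Lemma 4.1

The proof has four steps. The first two are deterministic.

* **Step 1:** construct a holomorphic frame for the kernel of $\mathbf Y(z)$.
* **Step 2:** bound the number of indices at which a row can nearly annihilate this frame.
* **Step 3:** bound the probability that a random row does so.
* **Step 4:** deduce (4.1) and (4.2).

#### 4.2.1. Step 1: A holomorphic frame for the kernel

By column reduction over $\mathbb C[z]$, there is an $n\times n$ polynomial matrix $\mathbf W(z)$ with constant nonzero determinant such that
$$
\mathbf Y(z)\mathbf W(z)=(\boldsymbol\Lambda(z),\mathbf 0).
$$
Here $\boldsymbol\Lambda$ is square of order $n-r$, and $\det\boldsymbol\Lambda\not\equiv0$. Let $\mathbf Q(z)$ consist of the last $r$ columns of $\mathbf W(z)$. Then $\mathbf Y\mathbf Q=\mathbf 0$, and $\mathbf Q(z)$ has rank $r$ at every $z$.

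For a set $J$ of $r$ indices, let $\mathbf Q_J$ be the submatrix of $\mathbf Q$ with rows $J$. The matrix $\mathbf Y$ equals $\boldsymbol\Lambda$ times the first $n-r$ rows of $\mathbf W^{-1}$. By Jacobi's identity for complementary minors, the minor of $\mathbf Y$ on the columns outside $J$ is
$$
\pm\det\boldsymbol\Lambda\,\det\mathbf Q_J/\det\mathbf W .
$$
Consequently every $\det\mathbf Q_J$ has degree at most $n$. The function
$$
\Phi(z)=\tfrac12\log\det(\mathbf Q^*\mathbf Q)=\tfrac12\log\sum_J|\det\mathbf Q_J(z)|^2
$$
is therefore smooth and subharmonic, and it is at most $n\log|z|+O(1)$ at infinity. By Jensen's formula, the measure $\nu=(2\pi)^{-1}\Delta\Phi\,d^2z$ satisfies
$$
\nu(\mathbb C)\le n. \tag{4.3}
$$

Fix a disc $D$ of radius $1/n$, and let $D'$ be the concentric closed disc of radius $1/(2n)$. By Lemma 5.3, there is an $r\times r$ polynomial matrix $\mathbf O(z)$, invertible on $\overline D$, such that $\mathbf Q^*\mathbf Q=\mathbf O^*\mathbf O$ on $\partial D$. Put
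$$
\mathbf F(z)=\mathbf Q(z)\mathbf O(z)^{-1}.
$$
This $n\times r$ matrix is holomorphic near $\overline D$, and $\mathbf F^*\mathbf F=\mathbf I_r$ on $\partial D$. By the maximum principle,
$$
\mathbf Y(z)\mathbf F(z)=\mathbf 0,\qquad \|\mathbf F(z)\|\le1\qquad(z\in D). \tag{4.4}
$$

We also need $\mathbf F$ not to be too degenerate inside $D$. Consider the nonnegative function
$$
\gamma(z)=-\tfrac12\log\det(\mathbf F^*\mathbf F)=\log|\det\mathbf O(z)|-\Phi(z).
$$
It vanishes on $\partial D$, and $\log|\det\mathbf O|$ is harmonic. Hence $\gamma(z)=\int_DG_D(z,w)\,\nu(dw)$, where $G_D$ is the Green function of $D$ with $-\Delta G_D(\cdot,w)=2\pi\delta_w$. Since $\langle G_D(\cdot,w)\rangle_D\le1/2$ for every $w$,
$$
\langle\gamma\rangle_{D'}\le4\langle\gamma\rangle_D\le2\nu(D). \tag{4.5}
$$

#### 4.2.2. Step 2: A defect inequality

For $i\notin S$ and an admissible row $\mathbf w$, define the *depth* $\theta_i(\mathbf w)\in[0,\infty]$ by
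$$
\max_{z\in D'}\|(\mathbf w-z\mathbf e_i)\mathbf F(z)\|=2R\,e^{-\theta_i(\mathbf w)}. \tag{4.6}
$$
For $L>0$, let $I_L$ be the set of $i\notin S$ for which some admissible $\mathbf w$ has $\theta_i(\mathbf w)\ge L$. Put
$$
\mathbf T=\langle\mathbf F\mathbf F^*\rangle_{D'} .
$$
Let $\boldsymbol\Pi_L$ be the spectral projection of $\mathbf T$ for the eigenvalues exceeding $e^{-L}$, and let $k_L$ be its rank. Thus $k_L$ is an effective dimension of the span of the kernels over $D'$.

**Lemma 4.2.** *For every $L\ge8\ell$,*
$$
|I_L|\,L\le32\,\nu(D)+8\ell\,k_L. \tag{4.7}
$$

*Proof.* Write $I,\boldsymbol\Pi,k$ for $I_L,\boldsymbol\Pi_L,k_L$, and put $q=|I|-32\nu(D)/L$. We may assume $q>0$.

For each $i\in I$, choose an admissible $\mathbf w_i$ with $\theta_i(\mathbf w_i)\ge L$. Let $\mathbf N$ be the $n\times n$ matrix with rows $\mathbf b_j$ for $j\in S$, rows $\mathbf w_i$ for $i\in I$, and zero rows elsewhere. Then $\|\mathbf N-z\|\le2R\sqrt n$ on $D$. Let $\mathbf H$ be the compression $\boldsymbol\Pi\mathbf N\boldsymbol\Pi$, acting on the $k$-dimensional range of $\boldsymbol\Pi$. We show that $\mathbf H-z$ has many small singular values on half of $D'$.

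By the definition of $\boldsymbol\Pi$,
$$
\big\langle\|(\mathbf I-\boldsymbol\Pi)\mathbf F\|_F^2\big\rangle_{D'}=\operatorname{Tr}\big((\mathbf I-\boldsymbol\Pi)\mathbf T\big)\le ne^{-L}.
$$
With (4.5) and Markov's inequality, this shows that the set
$$
Z=\Big\{z\in D':\ \|(\mathbf I-\boldsymbol\Pi)\mathbf F(z)\|\le2\sqrt n\,e^{-L/2},\ \ \gamma(z)\le8\nu(D)\Big\}
$$
has at least half the area of $D'$.

Fix $z\in Z$. All singular values of $\mathbf F(z)$ are at most one, and their logarithms sum to $-\gamma(z)$. So at most $32\nu(D)/L$ of them are smaller than $e^{-L/4}$.

Let $\mathcal V\subset\mathbb C^r$ consist of the vectors $\mathbf v$ that are orthogonal to the corresponding right singular vectors and satisfy
$$
\mathbf e_j\mathbf F(z)\mathbf v=0\qquad\text{for all } j\notin S\cup I .
$$
There are $r-|I|$ conditions of the latter kind, so $\dim\mathcal V\ge q$. For a unit vector $\mathbf v\in\mathcal V$, since $L\ge8\ell$,
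$$
\|\boldsymbol\Pi\mathbf F(z)\mathbf v\|\ge e^{-L/4}-2\sqrt n\,e^{-L/2}\ge\tfrac12e^{-L/4}. \tag{4.8}
$$

Now consider the coordinates of $(\mathbf N-z)\mathbf F(z)\mathbf v$. Those in $S$ vanish by (4.4). Those outside $S\cup I$ vanish by the definition of $\mathcal V$. Those in $I$ have modulus at most $2Re^{-L}$ by (4.6). Therefore
$$
\begin{aligned}
\|(\mathbf H-z)\boldsymbol\Pi\mathbf F(z)\mathbf v\|
&\le\|(\mathbf N-z)\mathbf F(z)\mathbf v\|+\|\mathbf N-z\|\,\|(\mathbf I-\boldsymbol\Pi)\mathbf F(z)\|\\
&\le6Rn\,e^{-L/2}.
\end{aligned}\tag{4.9}
$$
By (4.8), the map $\boldsymbol\Pi\mathbf F(z)$ is injective on $\mathcal V$. By (4.9) and the min–max principle, $\mathbf H-z$ has at least $q$ singular values bounded by
$$
12Rn\,e^{-L/4}\le e^{-L/8}.
$$
Its other singular values are at most $2R\sqrt n$. Hence
$$
\log|\det(\mathbf H-z)|\le-\frac{qL}8+k\log(2R\sqrt n)\qquad(z\in Z).
$$

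On the other hand, $Z$ has area at least $\pi/(8n^2)$, so Lemma 5.4 gives
$$
\big\langle\log|\det(\mathbf H-z)|\big\rangle_Z\ge-k\log(5n).
$$
Comparing the last two bounds yields $qL/8\le k\log(10Rn^{3/2})\le k\ell$. This is (4.7). ∎

Since $k_L\le n$ and $\nu(D)\le n$, the lemma shows in particular that
$$
\theta_i(\mathbf w)\le40n\ell\qquad\text{for all } i\notin S\text{ and all admissible }\mathbf w. \tag{4.10}
$$

#### 4.2.3. Step 3: The depth of a random row

Write $\theta_i=\theta_i(\mathbf b_i)$ and let $L\ge8\ell$. If $i\notin I_L$, the event $\{\theta_i\ge L\}$ is empty. If $i\in I_L$, fix a deterministic admissible $\mathbf w_i$ with $\theta_i(\mathbf w_i)\ge L$.

On the event $\{\theta_i\ge L\}$, subtracting the two rows cancels the term $z\mathbf e_i$. Thus $\|(\mathbf b_i-\mathbf w_i)\mathbf F(z)\|\le4Re^{-L}$ throughout $D'$. Squaring and averaging over $D'$ gives
$$
e^{-L}\|(\mathbf b_i-\mathbf w_i)\boldsymbol\Pi_L\|^2\le(\mathbf b_i-\mathbf w_i)\mathbf T(\mathbf b_i-\mathbf w_i)^*\le16R^2e^{-2L}.
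$$
It follows that $\|(\mathbf b_i-\mathbf w_i)\boldsymbol\Pi_L\|\le4Re^{-4\ell}\le1/n$. Both $\mathbf w_i$ and $\boldsymbol\Pi_L$ are deterministic, so Lemma 5.5 gives
$$
\mathbb P(\theta_i\ge L)\le\min\{1,\,4\kappa\varepsilon n/k_L\},
$$
where the minimum is read as $1$ if $k_L=0$.

Multiply this by the bound on $|I_L|$ from (4.7). The unknown dimension $k_L$ cancels, and we get
$$
\sum_{i\notin S}\mathbb P(\theta_i\ge L)\le\frac{32\,(\nu(D)+\kappa\varepsilon n\ell)}{L}.
$$
Integrate over $8\ell\le L\le40n\ell$, using (4.10) and $\log(5n)\le\ell$. The result is
$$
\sum_{i\notin S}\mathbb E(\theta_i-8\ell)_+\le C\ell\,\big(\nu(D)+\varepsilon n\ell\big). \tag{4.11}
$$

#### 4.2.4. Step 4: Completion of the proof

Put $h_i(z)=\log(2R/d_i(z))\ge0$. Choose $z_0\in D'$ and a unit vector $\mathbf v$ at which the maximum in (4.6) is attained for $\mathbf w=\mathbf b_i$. Define the holomorphic function
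$$
u(z)=\frac{(\mathbf b_i-z\mathbf e_i)\mathbf F(z)\mathbf v}{2R}.
$$
By (4.4), we have $\mathbf F=\mathbf P\mathbf F$ and $|u|\le d_i/(2R)\le1$ on $D$. Also $|u(z_0)|=e^{-\theta_i}$. Lemma 5.6 therefore gives
$$
\langle h_i^2\rangle_{D'}^{1/2}\le C\theta_i .
$$

Let $E_i\subset\Omega$ be random sets with $\mathbb P(z\in E_i)\le\beta$ for almost every $z$. By the Cauchy–Schwarz inequality,
$$
\langle h_i\mathbf 1_{E_i}\rangle_{D'}\le C\theta_i\langle\mathbf 1_{E_i}\rangle_{D'}^{1/2}\le C\ell\,\langle\mathbf 1_{E_i}\rangle_{D'}^{1/2}+C(\theta_i-8\ell)_+ .
$$
Taking expectations and using (4.11), we find
$$
\frac1r\sum_{i\notin S}\mathbb E\langle h_i\mathbf 1_{E_i}\rangle_{D'}\le C\Big(\ell\sqrt\beta+t\ell^2+\frac{\ell\,\nu(D)}r\Big). \tag{4.12}
$$

Cover $\Omega$ by at most $Cs^2n^2$ discs $D'$ centred at points of the lattice $(2n)^{-1}\mathbb Z^2$. Each has area $1/(4s^2n^2)$ times that of $\Omega$. The doubled discs $D$ have bounded overlap, so (4.3) gives $\sum_D\nu(D)\le Cn$.

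When (4.12) is summed with these area weights, its last term contributes at most $C\ell/(rs^2n)$. This is at most $Ct\ell^2$, because $s^2n\ge1$ and $\varepsilon n\ge1$. Hence
$$
\frac1r\sum_{i\notin S}\mathbb E\langle h_i\mathbf 1_{E_i}\rangle_\Omega\le C\big(\ell\sqrt\beta+t\ell^2\big). \tag{4.13}
$$
Since $|\log d_i|\le h_i+\ell$, the choice $E_i=\Omega$, $\beta=1$ proves (4.1).

To prove (4.2), fix $z$ such that $\mathbf P=\mathbf P(z)$ has rank $r$, and put $\mathbf c=(\mathbf a_i-z\mathbf e_i)\mathbf P$. Then
$$
d_i^2-\bar d_i^{\,2}=\xi+2\operatorname{Re}\zeta,\qquad
\xi=\frac{\mathbf x_i\mathbf P\mathbf x_i^*-\operatorname{Tr}(\mathbf P\boldsymbol\Sigma_i)}n,\qquad
\zeta=\frac{\mathbf x_i\mathbf c^*}{\sqrt n}.
$$
Note that $\bar d_i^{\,2}\ge r/(\kappa n)$ and $\bar d_i\ge\|\mathbf c\|$. Applying (2.2) to $\mathbf P$ and to $\mathbf c^*\mathbf c$ gives
$$
\mathbb E|\xi|\le\varepsilon\le\kappa t\,\bar d_i^{\,2},\qquad
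\mathbb E|\zeta|^2\le\|\mathbf c\|^2(\kappa/n+\varepsilon)\le2\kappa^2t\,\bar d_i^{\,4}.
$$
Let $E_i=\{z\in\Omega:|d_i^2/\bar d_i^{\,2}-1|>1/2\}$. For $t\le1$, these bounds imply
$$
\mathbb E\big|d_i^2/\bar d_i^{\,2}-1\big|\le C\sqrt t,\qquad \mathbb P(z\in E_i)\le Ct .
$$
Since $|\log\bar d_i|\le\ell$, we also have
$$
|\log d_i-\log\bar d_i|\le\big|d_i^2/\bar d_i^{\,2}-1\big|+(h_i+2\ell)\mathbf 1_{E_i}.
$$
Now (4.2) follows from (4.13) with $\beta=Ct$.

The argument used only (A2) and admissibility, so it applies to $\mathbf M'$ as well. This completes the proof of Lemma 4.1 and of Theorem 2.1. ∎

## 5. Some useful lemmas

**Lemma 5.1** (Bai and Silverstein, 2010, Lemma B.26). *Let $\mathbf y$ have independent entries with mean zero, variance one and fourth absolute moments at most $m_4$. For every deterministic $\mathbf B$,*
$$
\mathbb E|\mathbf y\mathbf B\mathbf y^*-\operatorname{Tr}\mathbf B|^2\le Cm_4\|\mathbf B\|_F^2,
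$$
*where $C$ is an absolute constant.*

**Lemma 5.2.** *Let $p/N\to c\in(0,1)$.*

(a) (Bai and Yin, 1993) *If the $p\times N$ matrix $\mathbf U$ has i.i.d. entries from a fixed law with mean zero, variance one and finite fourth moment, then the extreme eigenvalues of $N^{-1}\mathbf U\mathbf U^*$ converge in probability to $(1\pm\sqrt c)^2$.*

(b) (Adhikari et al., 2016; Akemann, Byun and Kang, 2021) *If $\mathbf G_1,\mathbf G_2$ are independent $p\times N$ standard complex Gaussian matrices, then the ESD of $N^{-1}\mathbf G_2\mathbf G_1^{\mathsf T}$ converges weakly in probability to $\mu_c$.*

**Lemma 5.3** (Matrix Fejér–Riesz theorem; see Rosenblum, 1968). *A matrix trigonometric polynomial that is positive definite at every point of the unit circle equals $\mathbf O^*\mathbf O$ there, for a square matrix polynomial $\mathbf O$ that is invertible on the closed unit disc.*

**Lemma 5.4.** *If $\mathbf H$ is a $k\times k$ matrix and $Z$ is a bounded set of area at least $\pi a^2$, then*
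$$
\big\langle\log|\det(\mathbf H-z)|\big\rangle_Z\ge k\big(\log a-\tfrac12\big).
$$

*Proof.* Among sets of a given area, the average of $\log|z-\lambda|$ is smallest for the disc centred at $\lambda$. For a disc of radius $a$ it equals $\log a-\frac12$. Sum over the eigenvalues $\lambda$ of $\mathbf H$. ∎

**Lemma 5.5.** *Let $\mathbf x$ be $(\boldsymbol\Sigma,\varepsilon)$-concentrated, with $\boldsymbol\Sigma\succeq\kappa^{-1}\mathbf I$, $\varepsilon n\ge1$ and $n\ge4\kappa$. For every deterministic row $\mathbf w$ and every orthogonal projection $\boldsymbol\Pi$ of rank $k\ge1$,*
$$
\mathbb P\big(\|(n^{-1/2}\mathbf x-\mathbf w)\boldsymbol\Pi\|\le1/n\big)\le4\kappa\varepsilon n/k .
$$

*Proof.* The bound is trivial for $k=1$. Otherwise, let $\boldsymbol\Pi'$ project onto the vectors in the range of $\boldsymbol\Pi$ that are annihilated by $\mathbf w$. Its rank is at least $k/2$, so $\operatorname{Tr}(\boldsymbol\Pi'\boldsymbol\Sigma)\ge k/(2\kappa)$. On the event in question, $\mathbf x\boldsymbol\Pi'\mathbf x^*\le1/n\le k/(4\kappa)$. Apply (2.2) and Markov's inequality. ∎

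The last lemma is a classical estimate of Cartan type.

**Lemma 5.6.** *Let $u$ be holomorphic near the closure of a disc $D$, with $|u|\le1$ on $D$. Let $D'$ be the concentric closed disc of half the radius. If $|u(z_0)|=e^{-\theta}>0$ for some $z_0\in D'$, then*
$$
\big\langle(\log|u|)^2\big\rangle_{D'}^{1/2}\le C\theta,
$$
*where $C$ is an absolute constant.*

*Proof.* We may take $D$ to be the unit disc. By the Poisson–Jensen formula,
$$
-\log|u|=H+\sum_aG_D(\cdot,a),
$$
where $H\ge0$ is harmonic and $a$ runs over the zeros of $u$ in $D$. Harnack's inequality gives $H\le9H(z_0)$ on $D'$.

The Green function is
$$
G_D(z,a)=-\frac12\log\Big(1-\frac{(1-|z|^2)(1-|a|^2)}{|1-\bar az|^2}\Big)=\frac12\log\Big(1+\frac{(1-|z|^2)(1-|a|^2)}{|z-a|^2}\Big).
$$
The first expression gives $G_D(z_0,a)\ge(1-|a|^2)/6$. The second gives $\langle G_D(\cdot,a)^2\rangle_{D'}^{1/2}\le C(1-|a|^2)$. Indeed, for $|a|\ge3/4$ this bound holds pointwise on $D'$, and for $|a|<3/4$ it follows from the local square integrability of the logarithm.

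By Minkowski's inequality, the required norm is at most
$$
C\Big(H(z_0)+\sum_aG_D(z_0,a)\Big)=C\theta. \qquad ∎
$$
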